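\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

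\title[Symmetric realizations on the bidisk]{Minimal symmetric realizations of rational inner functions on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A rational inner matrix function of two variables has a unitary
realization whose size equals its degree. When the function is
symmetric one wants a symmetric realization; in circuit theory this is
the problem of synthesis without gyrators. We determine all possible
sizes. To the function we attach finitely many points of the bidisk,
and we prove that a symmetric realization exceeding the degree by
$(a,b)$ exists exactly when these points lie on a distinguished
variety of degree at most $(a,b)$. A generic scalar function needs
exactly twice its degree in each variable. For real networks of
inductors, capacitors and transformers we characterize when no extra
elements are needed, and we show that doubling is again optimal in the
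generic case.
\end{abstract}

\maketitle

\section{Prologue}

Write $\D$ for the open unit disk and $\T$ for its boundary. The inner
function $z_1z_2$ can be produced from a unitary matrix. Indeed,
\[
z_1z_2 = A + BE(z)(I-DE(z))^{-1}C,
\]
where $A$ is a scalar, $E(z)=\diag(z_1,z_2)$, and
\[
U=\begin{bmatrix} A & B\\ C & D\end{bmatrix}
=\begin{bmatrix} 0&0&1\\ 1&0&0\\ 0&1&0\end{bmatrix}.
\]
Transposing the formula replaces $U$ by $U^T$ and leaves the function
alone, so it is reasonable to look for a formula with $U=U^T$. The
unitary matrix
\[
U=\frac14\begin{bmatrix}
0&2&2i&2&2i\\
2&1&i&1&-3i\\
2i&i&-1&-3i&-1\\
2&1&-3i&1&i\\
2i&-3i&-1&i&-1
\end{bmatrix}
\]
provides one, with $E(z)=\diag(z_1,z_1,z_2,z_2)$.

Each variable is now used twice, and we shall see that neither can be
used only once. On the other hand, $z_1^2z_2$ has a symmetric formula
with no waste at all. The monomial $z_1^3z_2^3$ needs four copies of
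each variable, while most nearby inner functions of the same degree
need six. The purpose of this article is to explain these numbers and
to find them for every symmetric rational inner function on the
bidisk.

\section{Introduction}

We begin with the objects involved.

\begin{definition}
A \emph{rational inner function} is a $k\times k$ rational matrix
function $\phi$ that is bounded and holomorphic on $\D^2$ and unitary
almost everywhere on $\T^2$. Its \emph{degree} is the pair $(m,n)$ of
degrees of the rational function $\det\phi$ in $z_1$ and in $z_2$. We
call $\phi$ \emph{symmetric} if $\phi=\phi^T$, and \emph{real} if its
Taylor coefficients are real.
\end{definition}

\begin{definition}
A \emph{realization of size $(M,N)$} of $\phi$ is a unitary matrix
$U=\left[\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right]$ on
$\C^k\oplus\C^{M+N}$ such that
\begin{equation}\label{real}
\phi(z)=A+BE(z)(I-DE(z))^{-1}C,\qquad E(z)=z_1I_M\oplus z_2I_N .
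\end{equation}
It is \emph{symmetric} if $U=U^T$. A \emph{reciprocal network of size
$(M,N)$} for $\phi$ consists of a real symmetric unitary $U$ and a
diagonal matrix $J$ of signs such that \eqref{real} holds with $JE(z)$
in place of $E(z)$.
\end{definition}

Either size can be increased by adding an identity block to $U$. The
last term comes from circuit theory \cite{Be68}. A real symmetric
unitary is the scattering matrix of a network of ideal transformers.
With $z_j=(s_j-1)/(s_j+1)$, the entries $z_j$ and $-z_j$ of $JE(z)$
represent an inductor and a capacitor for the frequency variable
$s_j$. To build a nonsymmetric $U$ one needs a further component, the
gyrator, which violates reciprocity.

When symmetry is not required, the smallest size is known.

\begin{theorem}[\cite{Ku89}]\label{kummert}
A rational inner function of degree $(m,n)$ has a realization of size
$(M,N)$ if and only if $M\ge m$ and $N\ge n$.
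\end{theorem}

In the language of two variable reactance matrices, this goes back to
\cite{Ko66}, \cite{Yo66} and \cite{Ra69}; see \cite{Kn21} for a modern
account. Koga also showed that a symmetric matrix can be synthesized
without gyrators if more elements are allowed. In one variable no
extra elements are needed \cite{YT66}. In two variables they sometimes
are. In degree $(1,1)$ this can be seen, after a Cayley transform,
from the criterion of \cite{KPV15} for a multiaffine polynomial to be
a real symmetric determinant. We are left with the following problem,
which to our knowledge has stayed unsolved since the papers of 1966.

\begin{quote}
Given a symmetric rational inner function on the bidisk, how small can
a symmetric realization be?
\end{quote}

The answer requires two more definitions. Let $L^2=L^2(\T^2,\C^k)$ and
let $H^2\subset L^2$ be the Hardy space. A \emph{conjugation} is an
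antilinear isometric involution. If $\phi$ is symmetric, then
$\phi\bar\phi=I$ on $\T^2$, and so
\[
\cC f=\bar z_1\bar z_2\,\phi\,\bar f
\]
is a conjugation of $L^2$. Put
\[
\cG=\{f\in H^2:\cC f\in H^2\},\qquad [f,g]=\ip{f}{\cC g},
\]
and let $T_1$ and $T_2$ be the compressions to $\cG$ of multiplication
by $\bar z_1$ and by $z_2$. We show in Claim \ref{spaces} that $\cG$
is finite dimensional and that $T_1,T_2$ commute and have their
eigenvalues in $\D$.

\begin{definition}
A point $(\al,\be)\in\D^2$ is an \emph{odd point} of $\phi$ if the
joint generalized eigenspace of $(T_1,T_2)$ at $(\al,\be)$ has odd
dimension. The number of odd points is denoted by $\nu$.
\end{definition}

For scalar $\phi$ these operators come from \cite{Kn15}. It is shown
there that the dimension in question is the intersection multiplicity
at $(1/\al,\be)$ of the numerator and denominator of $\phi$, viewed as
curves of degree $(m,n)$ in $\mathbb{P}^1\times\mathbb{P}^1$. This
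makes the odd points easy to locate, but our proofs do not use it.

\begin{definition}[\cite{AM05}]
A \emph{distinguished variety of degree at most $(a,b)$} is a set
$V=\{(\al,\be)\in\D^2: g(\al,\be)=0\}$ with
$\overline V\cap\partial(\D^2)\subset\T^2$, where $g$ is a polynomial
of degree at most $a$ in $\al$ and at most $b$ in $\be$. We allow $V$
to be empty.
\end{definition}

Here is the main result.

\begin{theorem}\label{main}
Let $\phi$ be a symmetric rational inner function of degree $(m,n)$.
The following are equivalent.
\begin{enumerate}
\item $\phi$ has a symmetric realization of size $(M,N)$.
\item $M\ge m$, $N\ge n$, and the odd points of $\phi$ lie on a
distinguished variety of degree at most $(M-m,N-n)$.
\end{enumerate}
In particular, size $(m,n)$ is possible if and only if $\nu=0$.
\end{theorem}

The number of odd points already gives bounds in both directions.

\begin{theorem}\label{bounds}
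Let $\phi$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every symmetric realization satisfies
\[
n(M-m)\ge\nu \quad\text{and}\quad m(N-n)\ge\nu .
\]
\item There is a symmetric realization of size
\[
(m+\min(m,\nu),\ n+\min(n,\nu)).
\]
\end{enumerate}
\end{theorem}

For networks there is an additional obstruction. Suppose $\phi$ is
real. For a real point $x$ of $\D^2$, let $\sigma(x)$ be the signature
(positive minus negative squares) of $[\cdot,\cdot]$ on the functions
with real coefficients in the generalized eigenspace at $x$. Set
\[
\nu_\R=\#\{\text{nonreal odd points}\}+\sum_{x\text{ real}}|\sigma(x)| .
\]

\begin{theorem}\label{networks}
Let $\phi$ be a real symmetric rational inner function of degree
$(m,n)$.
\begin{enumerate}
\item $\phi$ has a reciprocal network of size $(m,n)$ if and only if
$\nu_\R=0$.
\item $\phi$ always has a reciprocal network of size
\[
(m+\min(m,\nu_\R),\ n+\min(n,\nu_\R)).
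\]
\item The size of every reciprocal network for $\phi$ satisfies
Theorem \ref{main}(2) and Theorem \ref{bounds}(1).
\end{enumerate}
\end{theorem}

Unlike Theorem \ref{main}, this does not list all sizes for every
function. It does so generically, by the first part of our last
theorem. Let $\mathcal P_{m,n}$ be the set of polynomials $p$ of
degree at most $(m,n)$ with $p(0)=1$ and no zeros on
$\overline{\D}^2$, and write
$\tilde p(z)=z_1^mz_2^n\,\overline{p(1/\bar z_1,1/\bar z_2)}$.

\begin{theorem}\label{examples}
Let $m,n\ge1$.
\begin{enumerate}
\item For $p$ in an open subset of $\mathcal P_{m,n}$ of full measure,
$\tilde p/p$ has a symmetric realization of size $(M,N)$ if and only
if $M\ge2m$ and $N\ge2n$. The same holds for reciprocal networks, for
an open set of full measure of the real $p\in\mathcal P_{m,n}$.
\item Let $B_1,B_2$ be Blaschke products of degrees $m,n$, with
$m',n'$ distinct zeros of odd order. If $m'n'=0$, then
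$B_1(z_1)B_2(z_2)$ has a symmetric realization of size $(m,n)$.
Otherwise the possible sizes are given by $M\ge m+m'$, $N\ge n+n'$.
\item There is a symmetric rational inner function of degree $(6,6)$
with symmetric realizations of sizes $(12,9)$ and $(8,12)$, but none
of size $(8,9)$.
\end{enumerate}
\end{theorem}

So, in contrast with Theorem \ref{kummert}, the two sizes cannot
always be minimized together.

Several ideas in the proofs are borrowed. The subspaces in Claim
\ref{spaces} and the description of Agler decompositions by a
splitting of $\cG$ are from \cite{BSV05}, \cite{BK13} and \cite{BK16}.
Bounding the size of a realization from below by computing one term of
an Agler decomposition on a face of the polydisk is a technique of
\cite{Kn11}; it enters at \eqref{face}. Zeros of odd multiplicity also
govern the one variable symmetric Darlington problem \cite{BEGO07}.
The passage between commuting contractions, distinguished varieties
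and bordered Riemann surfaces follows \cite{AM05}. The self-dual Hardy
space in Claim \ref{variety} plays the role that a theta
characteristic plays in \cite{HV07}.

\section{Proof of Theorem \ref{main}}

Fix a symmetric $\phi$ of degree $(m,n)$. We identify bounded
functions with their multiplication operators on $L^2$, and we write
$P_{\cM}$ for the orthogonal projection onto $\cM$.

Let $\Pi_j$ be the projection onto the functions involving only
nonnegative powers of $z_j$, and let $\Lambda_j=\phi\Pi_j\phi^*$. Then
\[
\Lambda_j\le\Pi_j,\qquad \cC\Pi_j\cC=I-\Lambda_j,\qquad
\cC z_j\cC=\bar z_j .
\]
The projections $\Pi_1,\Lambda_1$ commute with $z_2$, and
$\Pi_2,\Lambda_2$ commute with $z_1$. Define
\begin{align*}
\cK&=H^2\ominus\phi H^2=\ran(\Pi_1\Pi_2-\Lambda_1\Lambda_2),\\
\cL_j&=\ran(\Pi_j-\Lambda_j),\\
\cK_j&=H^2\cap\ker\Lambda_j=\cK\cap\cL_j .
\end{align*}
Then $\cC\cL_j=\cL_j$ and $\cC\cG=\cG=\cK_1\cap\cK_2$. Put
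$\cS_j=\cK_j\ominus\cG$.

\begin{claim}\label{spaces}
The following hold.
\begin{enumerate}
\item $\cK=\cS_1\oplus\cG\oplus\cS_2$ and
$\cL_j=\cS_j\oplus\cG\oplus\cC\cS_j$.
\item $\cS_1$ and $\cK_1$ are invariant under $z_2$, and
$\bigcup_{l\ge0}\bar z_2^{\,l}\cS_1$ is dense in $\cL_1$. If
$\cS_1\subset\cM\subset\cK_1$ is a closed $z_2$-invariant subspace,
then $\dim(\cM\ominus z_2\cM)=m$. The same is true with the indices
exchanged and $n$ in place of $m$.
\item $\cG$ is finite dimensional, $\cC T_j\cC=T_j^*$,
$T_1T_2=T_2T_1$, and the eigenvalues of $T_j$ lie in $\D$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $\Lambda_2\le\Pi_2$, we have
$P_{\cK}\Lambda_2=(\Pi_1-\Lambda_1)\Lambda_2=P_{\cL_1}\Lambda_2$. Let
$\cS$ be the closure of the range of this operator. The two
expressions for it give
\[
\cS=\cK\ominus\cK_2=\cL_1\ominus(\cL_1\cap\ker\Lambda_2).
\]
Hence $\cS\subset\cK_1$ and $\cK_1\ominus\cS=\cK_1\cap\cK_2=\cG$, so
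that $\cS=\cS_1$. Also $\cK_1=\cL_1\cap\ran\Pi_2$, and therefore
$\cL_1\cap\ker\Lambda_2=\cC\cK_1=\cG\oplus\cC\cS_1$. This proves (1),
the case $j=2$ being symmetric.

Clearly $\cK_1$ is $z_2$-invariant. The space $\ran\Lambda_2$ is
$z_2$-invariant, and the union of its multiples by the powers of
$\bar z_2$ is dense in $L^2$. Projecting onto $\cL_1$ gives the two
assertions about $\cS_1$. Since $\cM\subset H^2$, we have
$\bigcap_l z_2^l\cM=0$. The Wold decomposition now yields
\[
\cL_1=\bigoplus_{l\in\mathbb Z}z_2^l(\cM\ominus z_2\cM),
\]
so $\dim(\cM\ominus z_2\cM)$ is the spectral multiplicity of $z_2$ on
$\cL_1$. But $\cL_1$ is the direct integral, over $\zeta\in\T$, of the
model spaces of the one variable inner functions $\phi(\cdot,\zeta)$.
For almost every $\zeta$ such a space has dimension
$\deg\det\phi(\cdot,\zeta)=m$. This proves (2).

Let $q$ be a nonzero scalar polynomial such that $q\phi$ is a
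polynomial. If $f\in\cG$, then $\phi^*f$ involves only negative powers
of both variables. So $qf=(q\phi)(\phi^*f)$ is a polynomial of bounded
degree, and $\dim\cG<\infty$. The relation $\cC T_j\cC=T_j^*$ follows
from $\cC z_j\cC=\bar z_j$. For $f,g\in\cG$ we have
$z_2f\in\cG\oplus\cS_1$ and $z_1g\in\cG\oplus\cS_2$, whence
\[
\ip{z_2f}{z_1g}=\ip{T_2f}{T_1^*g}.
\]
Thus $T_1T_2$ is the compression of $\bar z_1z_2$. It follows that
$(T_1T_2)^*=\cC T_1T_2\cC=T_1^*T_2^*$, which says that $T_1$ and $T_2$
commute. Finally, an eigenvector of $T_j$ with unimodular eigenvalue
would be an eigenvector of multiplication by $z_j$ on $L^2$, and there
is none.
\end{proof}

Our next task is to encode symmetric realizations by operators on
$\cG$. If $F$ is a matrix function with columns $f_i\in L^2$, and $Q$
is an operator on $L^2$, write
\[
\Theta(F)=\sum_i\ip{\,\cdot\,}{f_i}f_i,\qquad
\Delta_jQ=Q-z_jQ\bar z_j .
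\]
Given an operator $0\le X\le I$ on $\cG$, extend it by zero to $L^2$
and set
\[
Q_1=P_{\cS_1}+X,\quad Q_2=P_{\cK_2}-X,\quad
\Gamma_1=\Delta_2Q_1,\quad \Gamma_2=\Delta_1Q_2 .
\]
Now $Q_1+Q_2=P_{\cK}$, and $\Delta_1\Delta_2(\Pi_1\Pi_2)$ is the
projection onto the constants. Therefore
\begin{equation}\label{agler}
\Delta_1\Gamma_1+\Delta_2\Gamma_2=\Theta(I_k)-\Theta(\phi).
\end{equation}
We shall also use the conjugation $\cJ=z_1z_2\cC$, that is,
$\cJ f=\phi\bar f$. Conjugations act on matrix functions column by
column.

\begin{claim}\label{Xclaim}
$\phi$ has a symmetric realization of size $(M,N)$ if and only if
there is an operator $0\le X\le I$ on $\cG$ with
\begin{equation}\label{Xcond}
X+\cC X\cC=I,\quad \Gamma_1,\Gamma_2\ge0,\quad
\rank\Gamma_1\le M,\quad \rank\Gamma_2\le N .
\end{equation}
\end{claim}

\begin{proof}
Let $U$ be a symmetric realization and put
$F=[F_1\ F_2]=B(I-ED)^{-1}$, where $F_1$ has $M$ columns. Then
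\begin{equation}\label{lurk}
[\,I\ \ FE\,]\,U=[\,\phi\ \ F\,].
\end{equation}
As $U$ is unitary, for $z,w\in\D^2$ we get
\[
\frac{I-\phi(z)\phi(w)^*}{(1-z_1\bar w_1)(1-z_2\bar w_2)}
=\frac{F_1(z)F_1(w)^*}{1-z_2\bar w_2}
+\frac{F_2(z)F_2(w)^*}{1-z_1\bar w_1}.
\]
The left side is the reproducing kernel of $\cK$. Hence, for $l\ge0$,
the columns of $z_2^lF_1$ and $z_1^lF_2$ belong to $\cK$, and the
strongly convergent sums
\[
Q_1=\sum_{l\ge0}\Theta(z_2^lF_1),\qquad
Q_2=\sum_{l\ge0}\Theta(z_1^lF_2)
\]
add up to $P_{\cK}$. The columns of $F_1$ are orthogonal to every
$\bar z_2^{\,l}\phi H^2$, so they lie in $\cK_1$. Thus
$\ran Q_1\subset\cK_1$, and likewise $\ran Q_2\subset\cK_2$. By Claim
\ref{spaces}(1), $Q_2$ vanishes on $\cS_1$, so $Q_1$ is the identity
there. Consequently $Q_1,Q_2$ arise from an operator $0\le X\le I$ as
above, and $\Gamma_j=\Theta(F_j)$.

Only the first condition in \eqref{Xcond} remains. The operator
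$\bar z_2^{\,l}Q_1z_2^l$ lies between the projections onto
$\bar z_2^{\,l}\cS_1$ and $\cL_1$. Letting $l\to\infty$ gives
\begin{equation}\label{face}
\sum_{l\in\mathbb Z}\Theta(z_2^lF_1)=P_{\cL_1}.
\end{equation}
In other words, the first term of the decomposition is determined by
$\phi$ on the face $|z_2|=1$. Now conjugate \eqref{lurk} on $\T^2$,
multiply on the left by $\phi$, and use $\bar U=U^{-1}$. The result is
\eqref{lurk} with $\phi\bar F\bar E$ in place of $F$. Since $I-ED$ is
invertible almost everywhere on $\T^2$, equation \eqref{lurk}
determines $F$. So $\phi\bar F\bar E=F$, and
$\cC(z_2^lF_1)=z_2^{-l-1}F_1$. Then \eqref{face} reads
$Q_1+\cC Q_1\cC=P_{\cL_1}$, and on $\cG$ this is $X+\cC X\cC=I$.

Conversely, assume \eqref{Xcond}. By Claim \ref{spaces}(1) we have
$\cC Q_j\cC=P_{\cL_j}-Q_j$. Hence
\[
\cC\Gamma_1\cC=-Q_1+\bar z_2Q_1z_2=\bar z_2\Gamma_1z_2 .
\]
So $\Gamma_1$ commutes with the conjugation $z_2\cC=\bar z_1\cJ$, and
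similarly $\Gamma_2$ commutes with $\bar z_2\cJ$. Choosing orthogonal
eigenvectors fixed by these conjugations, we can write
$\Gamma_j=\Theta(F_j)$, where $F_j$ has $\rank\Gamma_j$ columns in
$H^2$ and $\cJ F_j=z_jF_j$. Put
\[
G=[\,I\ \ z_1F_1\ \ z_2F_2\,],\qquad\text{so that}\qquad
\cJ G=[\,\phi\ \ F_1\ \ F_2\,].
\]
By \eqref{agler}, $\Theta(G)=\Theta(\cJ G)$, so $\Theta(G)$ commutes
with $\cJ$. In the same way, write $\Theta(G)=\Theta(H)$, where $H$
has independent columns and $\cJ H=H$. Then $G=HW_0$ for a constant
matrix $W_0$ with orthonormal rows, and $\cJ G=H\overline{W_0}$. Add
rows to $W_0$ to obtain a unitary $W$, and let
\[
U=W^*\overline W .
\]
This is a symmetric unitary with $W_0U=\overline{W_0}$. Hence
$GU=\cJ G$, which is \eqref{lurk}. All entries are in $H^2$, so
\eqref{lurk} holds on $\D^2$, and eliminating $F$ gives \eqref{real}.
\end{proof}

We now need some linear algebra, in the style of Witt reduction. A
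\emph{symmetric pair} is a finite dimensional complex vector space
with a nondegenerate symmetric bilinear form $[\cdot,\cdot]$ and
commuting operators $T_1,T_2$ that have their eigenvalues in $\D$ and
satisfy $[T_jf,g]=[f,T_jg]$. Its odd points are defined as before.
Distinct joint generalized eigenspaces are orthogonal for the form. By
Claim \ref{spaces}, $\cG$ is a symmetric pair.

Let $\cI$ be a subspace that is invariant under both operators and
isotropic, meaning $[\cI,\cI]=0$. Let $\cI^\circ$ be its annihilator
for the form. Then $\cI^\circ/\cI$ is a symmetric pair, which we call
a \emph{reduction}.

A \emph{metric of type $(a,b)$} on a symmetric pair is an inner
product with two properties. First, $[f,g]=\ip{f}{\cC' g}$ for some
conjugation $\cC'$ of this inner product. Second, $T_1$ and $T_2$ are
contractions with
\[
\rank(I-T_2^*T_2)\le a,\qquad \rank(I-T_1^*T_1)\le b .
\]

\begin{claim}\label{witt}
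Consider a symmetric pair with odd points $(\al_i,\be_i)$,
$1\le i\le\nu$.
\begin{enumerate}
\item Every reduction has the same odd points.
\item If $\cI$ is maximal, the reduction is isomorphic to the pair
$\cD$ given by
\[
\C^\nu,\quad [f,g]=\sum_i f_ig_i,\quad T_1=\diag(\al_i),\quad
T_2=\diag(\be_i).
\]
\item A metric of type $(a,b)$ induces a metric of type $(a,b)$ on
every reduction.
\end{enumerate}
\end{claim}

\begin{proof}
The quotient of the whole space by $\cI^\circ$ is dual to $\cI$, and
the operators on it are the transposes of those on $\cI$. So each
multiplicity drops by twice the multiplicity on $\cI$. This gives (1).

If $\cI$ is maximal, the reduction has no isotropic joint eigenvector.
Each joint eigenspace is then a line $\C v$ with $[v,v]=1$. The
vectors $f$ in the corresponding generalized eigenspace with $[f,v]=0$
form an invariant subspace containing no joint eigenvector, so they
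vanish. Thus all multiplicities equal one, and (2) follows from (1).

Given a metric, we have $\cI^\circ=(\cC'\cI)^\perp$. The reduction is
identified with $(\cI\oplus\cC'\cI)^\perp$, which is invariant under
$\cC'$, and its operators become compressions. Restricting a
contraction $T$ to an invariant subspace does not increase
$\rank(I-T^*T)$. In finite dimensions, passing to the adjoint does not
change this rank. The compressions are obtained by these two
operations, which proves (3).
\end{proof}

From now on $\cD$ is formed from the odd points of $\phi$.

\begin{claim}\label{metric}
$\phi$ has a symmetric realization of size $(M,N)$ if and only if
$M\ge m$, $N\ge n$, and $\cD$ has a metric of type $(M-m,N-n)$.
\end{claim}

\begin{proof}
The operators $0\le X\le I$ with $X+\cC X\cC=I$ are exactly those of
the form
\begin{equation}\label{Xform}
X=I\oplus(I+Y)^{-1}\oplus0\quad\text{on}\quad
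\cG=\cI\oplus\cG'\oplus\cC\cI ,
\end{equation}
where $\cI$ is isotropic and $Y$ is positive definite on $\cG'$ with
$\cC Y\cC=Y^{-1}$. The last equation holds if and only if $Y^{-1}\cC$
is a conjugation for the inner product $\ip{Yf}{g}$. Since
$[f,g]=\ip{Yf}{Y^{-1}\cC g}$, this is the first property of a metric.

Suppose $\Gamma_1\ge0$. If $Q_1f=f$, then
$\ip{Q_1z_2f}{z_2f}\ge\ip{Q_1f}{f}=\|z_2f\|^2$, so $Q_1z_2f=z_2f$.
Thus $\cS_1\oplus\cI$ is $z_2$-invariant, and $T_2\cI\subset\cI$.
Similarly, $\Gamma_2\ge0$ implies that $\cS_2\oplus\cC\cI$ is
$z_1$-invariant. Then $\cC\cI$ is invariant under $T_1^*$, and
$T_1\cI\subset\cI$.

We may therefore restrict attention to invariant $\cI$. Then $\cG'$,
with the compressions $T_1',T_2'$, is the reduction $\cI^\circ/\cI$.
The spaces $\cM=\cS_1\oplus\cI$ and $\cM\oplus\cG'$ are
$z_2$-invariant. Let $\cF=\cM\ominus z_2\cM$, which has dimension $m$.
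Multiplication by $z_2$ is an isometry $Z:\cG'\to\cF\oplus\cG'$ whose
second component is $T_2'$. The operator $\Gamma_1$ is supported on
$\cF\oplus\cG'$, where it equals
\[
\Gamma_1=S-Z(I+Y)^{-1}Z^*,\qquad S=I_{\cF}\oplus(I+Y)^{-1}.
\]
This is one Schur complement of
\[
\begin{bmatrix} S& Z\\ Z^*& I+Y\end{bmatrix},
\]
and the other is $I+Y-Z^*S^{-1}Z=Y-T_2'^*YT_2'$. Both diagonal blocks
are positive definite, and their sizes differ by $m$. Hence
$\Gamma_1\ge0$ if and only if $Y-T_2'^*YT_2'\ge0$, and
\begin{equation}\label{rank1}
\rank\Gamma_1=m+\rank(Y-T_2'^*YT_2').
\end{equation}
The same computation for $\Gamma_2$ leads to the operator
$Y^{-1}-T_1'Y^{-1}T_1'^*$. Conjugating by $\cC$, we find that
$\Gamma_2\ge0$ if and only if $Y-T_1'^*YT_1'\ge0$, and
\begin{equation}\label{rank2}
\rank\Gamma_2=n+\rank(Y-T_1'^*YT_1').
\end{equation}

So \eqref{Xcond} can be satisfied if and only if $M\ge m$, $N\ge n$,
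and some reduction of $\cG$ has a metric of type $(M-m,N-n)$. By Claim
\ref{witt}, some reduction has such a metric if and only if $\cD$
does.
\end{proof}

The function $\phi$ has now disappeared, and only its odd points are
left.

\begin{claim}\label{variety}
$\cD$ has a metric of type $(a,b)$ if and only if the points
$(\al_i,\be_i)$ lie on a distinguished variety of degree at most
$(a,b)$.
\end{claim}

\begin{proof}
We may assume $\nu\ge1$. Suppose a metric is given, and let $e_i$ be
the standard basis of $\C^\nu$. There are vectors $u_i\in\C^b$ and
$v_i\in\C^a$ with
\[
\ip{u_i}{u_l}=(1-\al_i\bar\al_l)\ip{e_i}{e_l},\qquad
\ip{v_i}{v_l}=(1-\be_i\bar\be_l)\ip{e_i}{e_l}.
\]
The families $(u_i,\al_iv_i)$ and $(\be_iu_i,v_i)$ have the same Gram
matrix. So some unitary
$\left[\begin{smallmatrix}A'&B'\\ C'&D'\end{smallmatrix}\right]$ on
$\C^b\oplus\C^a$ carries the first to the second. The function
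$\Phi(\al)=A'+\al B'(I-\al D')^{-1}C'$ is a $b\times b$ rational inner
function of one variable, and
\begin{equation}\label{Phi}
\Phi(\al_i)u_i=\be_iu_i,\qquad u_i\ne0 .
\end{equation}
The polynomial
\[
g(\al,\be)=\det\begin{bmatrix}\be I-A'&-\al B'\\ -C'&I-\al D'\end{bmatrix}
=\det(I-\al D')\det(\be I-\Phi(\al))
\]
has degree at most $(a,b)$ and vanishes at our points. By the maximum
principle, an eigenvector of $\Phi(\al_0)$ with $\al_0\in\D$ and
unimodular eigenvalue spans a reducing subspace on which $\Phi$ is
constant. Splitting off such vectors does not change the zeros of $g$
in $\D^2$. The remaining summand has all its eigenvalues in $\D$ when
$\al\in\D$, and in $\T$ when $\al\in\T$. So $g$ defines a
distinguished variety.

Conversely, let the points lie on a distinguished variety $V$ of
degree at most $(a,b)$, and let $\Omega$ be the normalization of $V$.
The boundary condition makes the coordinates $\al,\be:\Omega\to\D$
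proper. They are branched coverings with finitely many branch points,
and with at most $b$ and $a$ sheets respectively. Hence $\Omega$ is
the interior of a compact bordered Riemann surface $\overline\Omega$,
possibly disconnected. By reflection, $\al$ and $\be$ extend
holomorphically across the border, where they are unimodular. Choose
$y_i\in\Omega$ over $(\al_i,\be_i)$.

On an open Riemann surface every divisor is principal
\cite[\S26]{Fo81}. Multiplying $d\al$ by a suitable meromorphic
function, we obtain a meromorphic $1$-form $\eta$ near
$\overline\Omega$ with simple poles at the $y_i$, no other poles, and
no zeros. On $L^2(\partial\Omega,|\eta|)$ define
\[
[f,h]=\int_{\partial\Omega}fh\,\eta=\ip{f}{\cC'h},\qquad
\cC'h=\overline{h\,\eta/|\eta|}.
\]
Here $\eta/|\eta|$ is a unimodular function on the oriented border, so
$\cC'$ is a conjugation.

Let $\cI$ consist of the functions in the Hardy space $H^2(\Omega)$
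that vanish at all $y_i$. We use the F.~and M.~Riesz theorem for
bordered surfaces \cite{Re58}, \cite{Ro62}: a square integrable
$1$-form on $\partial\Omega$ annihilates $H^2(\Omega)$ if and only if
it is the boundary value of a holomorphic $1$-form of class $H^2$.
Since $\eta$ has no zeros, $h\eta$ is such a form if and only if
$h\in\cI$. Thus $\cC'\cI=H^2(\Omega)^\perp$, and so
$H^2(\Omega)\ominus\cI$ is invariant under $\cC'$.

Evaluation at the $y_i$ identifies this space with $\C^\nu$. The
compressions of multiplication by $\al$ and $\be$ become
$\diag(\al_i)$ and $\diag(\be_i)$, and the form becomes
\[
[f,h]=2\pi\sqrt{-1}\,\sum_i(\operatorname{Res}_{y_i}\eta)\,f(y_i)h(y_i).
\]
After rescaling the coordinates, this is $\cD$. Multiplication by
$\al$ is an isometry of $H^2(\Omega)$ that preserves $\cI$. Its range
has codimension at most $b$, since $\al$ has at most $b$ zeros. Hence
$\rank(I-T_1T_1^*)\le b$, and in the same way
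$\rank(I-T_2T_2^*)\le a$. We have found a metric of type $(a,b)$.
\end{proof}

Theorem \ref{main} follows from Claims \ref{metric} and \ref{variety}.

\section{Proof of Theorem \ref{bounds}}

For $f\in\cG$, the function $z_2f-T_2f$ lies in
$\cS_1\ominus z_2\cS_1$, which has dimension $m$. So
$\rank(I-T_2^*T_2)\le m$, and likewise $\rank(I-T_1T_1^*)\le n$. The
inner product of $L^2$ is therefore a metric of type $(m,n)$ on $\cG$.
By Claim \ref{witt} it induces one on $\cD$, where the ranks are also
at most $\nu$. Part (2) now follows from Claim \ref{metric}.

For part (1), we place the odd points on a second curve and count
intersections.

\begin{claim}\label{curve}
There is a polynomial $p$ of degree at most $(m,n)$, with $p(0)=1$, no
zeros in $\D^2$ and finitely many zeros on $\T^2$, such that the
polynomial $\al^mp(1/\al,\be)$ vanishes at every joint eigenvalue of
$(T_1,T_2)$.
\end{claim}

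\begin{proof}
Take $X=0$ in \eqref{agler}. Then $\Gamma_1$ and $\Gamma_2$ are the
projections onto
\[
\cF=\cS_1\ominus z_2\cS_1\qquad\text{and}\qquad
\cE=\cK_2\ominus z_1\cK_2 .
\]
Let the columns of $F_1$ and $F_2$ be orthonormal bases of $\cF$ and
$\cE$. The $k+m+n$ columns of $G'=[\,\phi\ F_1\ F_2\,]$ are
orthonormal, and $G=[\,I\ z_1F_1\ z_2F_2\,]$ satisfies
$\Theta(G)=\Theta(G')$. So $G$ has independent columns and $GU=G'$ for
a unitary $U$. This $U$ is a realization of size $(m,n)$, as in
Theorem \ref{kummert}.

Let $p=\det(I-DE)$, which has no zeros in $\D^2$. Multiplying the
matrix below on the left by $U^*$, we see that
\[
p\det\phi=\det\begin{bmatrix}A&-BE\\ C&I-DE\end{bmatrix}
=\det U\,\det(D^*-E).
\]
The right side is a constant multiple of $\tilde p$. Since $\det\phi$
has degree $(m,n)$, the polynomials $p$ and $\tilde p$ have no common
factor. Every zero of $p$ on $\T^2$ is a zero of $\tilde p$, so there
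are finitely many.

Now let $T_1f=\al f$ and $T_2f=\be f$ with $f\ne0$. Then
$(z_2-\be)f\in\cF$. The function $(\bar z_1-\al)f$ is orthogonal to
both $\cG$ and $\cS_2$, so $(1-\al z_1)f\in\cE$. Write
$(z_2-\be)f=F_1\xi_1$ and $(1-\al z_1)f=F_2\xi_2$, and note that
$\xi=(\xi_1,\xi_2)\neq0$. Eliminating $f$ gives
\[
F_1\xi_1+\be F_2\xi_2=\al z_1F_1\xi_1+z_2F_2\xi_2 .
\]
As $G$ has independent columns, $U$ maps $(0,\xi_1,\be\xi_2)$ to
$(0,\al\xi_1,\xi_2)$. So $\xi$ lies in the kernel of
$E(\al,1)-DE(1,\be)$. The determinant of this matrix is
$\al^mp(1/\al,\be)$.
\end{proof}

Suppose $\phi$ has a symmetric realization of size $(M,N)$ and
$\nu\ge1$. Let $b=N-n$, and let $\Phi$ be the $b\times b$ inner
function in \eqref{Phi}. For $0\le r\le1$, the function
\[
h_r(\al)=\det\bigl(\al^mp(r/\al,\,r\Phi(\al))\bigr)
\]
is holomorphic near $\overline{\D}$. When $\al\in\T$, the eigenvalues
of $\Phi(\al)$ are unimodular. Hence $h_r$ has no zeros on $\T$ for
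$r<1$, and $h_1$ has only finitely many. Since $h_0=\al^{mb}$, each
$h_r$ with $r<1$ has exactly $mb$ zeros in $\D$. By Hurwitz's theorem,
$h_1$ has at most $mb$.

Suppose $s$ odd points share the first coordinate $\al$. The
corresponding vectors $u_i$ are eigenvectors of $\Phi(\al)$ with
distinct eigenvalues, so they are independent. By Claim \ref{curve}
they lie in the kernel of $\al^mp(1/\al,\Phi(\al))$. Thus $h_1$
vanishes to order at least $s$ at $\al$, and summing gives
$\nu\le m(N-n)$.

Exchanging the variables replaces $(T_1,T_2)$ by $(T_2^*,T_1^*)$ and
does not change $\nu$. So $\nu\le n(M-m)$ as well, and Theorem
\ref{bounds} is proved.

\section{Proof of Theorem \ref{networks}}

Let $\phi$ be real, and let $\cR$ be the conjugation of $L^2$ that
conjugates Fourier coefficients. It commutes with $z_j$, $\phi$,
$\Pi_j$, $\cC$ and $\cJ$, hence also with $T_1$ and $T_2$. Moreover
$[\cR f,\cR g]=\overline{[f,g]}$.

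Given a diagonal matrix of signs $J$, let $\Sigma=I_k\oplus J$, and
let $\Sigma^{1/2}$ be its diagonal square root with entries $1$ and
$i$. The map $U_0\mapsto U=\Sigma^{1/2}U_0\Sigma^{1/2}$ is a bijection
from reciprocal networks $(U_0,J)$ for $\phi$ to symmetric
realizations of $\phi$ that satisfy
\begin{equation}\label{sigma}
\overline U=\Sigma U\Sigma .
\end{equation}
This already proves part (3).

\begin{claim}\label{realX}
$\phi$ has a reciprocal network of size $(M,N)$ if and only if
\eqref{Xcond} has a solution $0\le X\le I$ commuting with $\cR$.
\end{claim}

\begin{proof}
We follow the proof of Claim \ref{Xclaim}. If \eqref{sigma} holds,
then $F=B(I-ED)^{-1}$ satisfies $\cR F=FJ$. So $Q_1$ and $X$ commute
with $\cR$.

Conversely, suppose $X$ commutes with $\cR$. The columns of $F_j$ were
chosen in real Hilbert spaces of eigenvectors fixed by $\bar z_j\cJ$.
On these spaces $\cR$ acts as an orthogonal involution. We can
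therefore arrange that $\cR f=\pm f$ for each column, so that
$\cR G=G\Sigma$ with $\Sigma=I_k\oplus J$ for some signs $J$. The
columns of $H$ can be chosen in the same way.

Applying $\cR$ to $G=HW_0$ shows that each row $w$ of $W_0$ satisfies
$\bar w\Sigma=\pm w$. Complete $W_0$ to $W$ using rows fixed by the
conjugation $w\mapsto\bar w\Sigma$. Then $\overline W=\Sigma'W\Sigma$
for a diagonal matrix of signs $\Sigma'$. Hence
$U=W^*\Sigma'W\Sigma$ and $\overline U=\Sigma W^*\Sigma'W$, which
gives \eqref{sigma}.
\end{proof}

In \eqref{Xform}, $X$ commutes with $\cR$ if and only if
$\cR\cI=\cI$ and $Y$ commutes with $\cR$. Reduction by such an $\cI$
preserves the odd points. It also preserves each $\sigma(x)$, because
reducing a real quadratic space by an isotropic subspace does not
change its signature. In particular $\dim\cG'\ge\nu_\R$.

If there is a network of size $(m,n)$, then \eqref{rank1} gives
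$Y=T_2'^*YT_2'$. The powers of $T_2'$ tend to zero, so $\cG'=0$ and
$\nu_\R=0$. This is one half of part (1). The other half is a special
case of part (2).

For part (2), choose $\cI$ maximal among the isotropic subspaces
invariant under $T_1$, $T_2$ and $\cR$. At a nonreal point, $\cG'$ has
no isotropic joint eigenvector $v$, since $v$ and $\cR v$ could be
added to $\cI$. As in Claim \ref{witt}, the multiplicity there is at
most one. At a real point $x$, there is no isotropic real joint
eigenvector, so the form is definite on the real joint eigenspace. The
annihilator of this eigenspace in the real generalized eigenspace is
invariant and contains no joint eigenvector, so it is zero. The
multiplicity at $x$ is therefore $|\sigma(x)|$, and
$\dim\cG'=\nu_\R$.

Take $Y=I$. As in the proof of Theorem \ref{bounds}(2), this is a
metric of type $(\min(m,\nu_\R),\min(n,\nu_\R))$ on $\cG'$. Equations
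\eqref{rank1} and \eqref{rank2} and Claim \ref{realX} complete the
proof of Theorem \ref{networks}.

The signatures cannot be ignored. For $\phi=z_1z_2\diag(1,\pm1)$, the
space $\cG$ consists of the constants, $T_1=T_2=0$, and
$[f,g]=f_1g_1\pm f_2g_2$. Both functions have symmetric realizations
of size $(2,2)$, but only the one with the minus sign has a reciprocal
network of that size.

\section{Theorem \ref{examples}: Generic functions and examples}

We start with part (2). For $\phi=B_1(z_1)B_2(z_2)$, the space $\cG$
is the tensor product of the model spaces of $B_1$ and $B_2$. The
operator $T_1$ is the backward shift on the first factor, and $T_2$ is
the compressed shift on the second. The joint eigenvalues are the
points $(\bar s,t)$ with $B_1(s)=B_2(t)=0$, and the multiplicity is
the product of the orders of the two zeros. So the odd points form an
$m'\times n'$ grid.

If $m'n'=0$, Theorem \ref{main} gives size $(m,n)$. Otherwise the same
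grid is the set of odd points of a product of degree $(m',n')$ with
simple zeros. For that product, Theorem \ref{bounds} shows that an
excess $(a,b)$ is possible exactly when $a\ge m'$ and $b\ge n'$. By
Theorem \ref{main}, the possible excesses depend only on the odd
points. This proves (2).

For part (1), let $p\in\mathcal P_{m,n}$ and $\phi=\tilde p/p$. Then
$\phi$ has degree $(m,n)$. As in the proof of Claim \ref{spaces}(3),
each $f\in\cG$ has the form $q/p$ with $q$ a polynomial of degree at
most $(m-1,n-1)$. Conversely, $\cC$ maps these quotients to one
another, so they all belong to $\cG$. Thus $\dim\cG=mn$. The matrices
of $T_1,T_2$ in the basis $z_1^iz_2^l/p$ are rational in the Fourier
coefficients of $|p|^{-2}$, hence real analytic in $p$.

Choose $p_0$ such that $\tilde p_0/p_0$ is a product as in part (2)
with simple real zeros. Fix $c\in\R$ for which $T_1+cT_2$ has distinct
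eigenvalues at $p_0$. The discriminant of $T_1+cT_2$ is then a real
analytic function of $p$ that is nonzero at $p_0$. The set
$\mathcal P_{m,n}$ and its real part are open in their coefficient
spaces, and they are connected by the paths $p(rz)$, $0\le r\le1$. So
in both sets the discriminant is nonzero on an open subset of full
measure. There $\nu=mn$, and Theorems \ref{bounds} and \ref{networks}
give part (1).

For part (3), fix distinct nonzero $s_1,s_2\in\D$ and distinct nonzero
$t_1,t_2,t_3\in\D$. Choose six points $x_{il}=(\al_{il},\be_{il})$
close to $(s_i,t_l)$, and let
$x_{il}^*=(1/\bar\al_{il},1/\bar\be_{il})$. Evaluate the twelve
monomials of degree at most $(2,3)$ at the twelve points
$x_{il},x_{il}^*$. The resulting determinant is a nonzero rational
function of the coordinates and their conjugates, because these are
algebraically independent. We may therefore assume that it does not
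vanish.

Let $\phi$ be the $6\times6$ diagonal matrix with entries
\[
\frac{z_1-\bar\al_{il}}{1-\al_{il}z_1}\cdot
\frac{z_2-\be_{il}}{1-\bar\be_{il}z_2}.
\]
It has degree $(6,6)$, and its odd points are the $x_{il}$.

For fixed $l$, the two data $\al_{il}\mapsto\be_{il}$ are nearly
constant, so their Pick matrix is positive definite. They are
interpolated by a Blaschke product of degree two. The union of the
three graphs is a distinguished variety of degree at most $(6,3)$.
Likewise, for fixed $i$, the three data $\be_{il}\mapsto\al_{il}$ are
interpolated by a Blaschke product of degree three. This gives a
distinguished variety of degree at most $(2,6)$. By Theorem
\ref{main}, the sizes $(12,9)$ and $(8,12)$ are possible.

Finally, suppose a polynomial $g$ of degree at most $(2,3)$ defines a
distinguished variety through the six points. The zero set in $\D^2$
of an irreducible factor of $g$ through $x_{il}$ projects properly
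onto $\D$. So this factor has infinitely many zeros on $\T^2$. It
therefore divides its own reflection, and it vanishes at $x_{il}^*$.
Then $g$ vanishes at all twelve points, contrary to our choice. Size
$(8,9)$ is thus impossible.

\end{document}
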